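\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\PF}{\noindent\textsc{Proof:\quad}}
\newcommand{\QED}{\quad$\Box$\medskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\begin{document}

\title{\textbf{Bound states in weakly deformed layers by a constrained minimization}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.} Borisov, Exner, Gadyl'shin and Krej\v{c}i\v{r}\'{\i}k showed that a weak local deformation which adds volume to a Dirichlet layer binds exactly one state, and found its asymptotics. We give a short variational proof which uses neither the resolvent nor the Birman-Schwinger principle. One linear constraint turns the problem into a regular perturbation. The constrained minimum of the energy then decides whether the bound state exists and determines it to all orders. We also recover the second-order term and the criterion for deformations of zero mean, and we show that the analyticity in the theorem cannot be extended to zero coupling.}
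\end{quote}

\section{Introduction}

The Dirichlet Laplacian in a straight strip or layer of width $d$ has the spectrum $[\kappa_1^2,\infty)$, where $\kappa_1=\pi/d$. If the width is changed locally to $d(1+\lambda v(x))$, an eigenvalue may appear below the threshold. For strips, Bulla \emph{et al.}~\cite{BGRS} proved that this happens for small $\lambda>0$ when $\langle v\rangle:=\int v\,dx$ is positive. The borderline case $\langle v\rangle=0$ was studied by Exner and Vugalter~\cite{EV}.

Layers were treated by Borisov, Exner, Gadyl'shin and Krej\v{c}i\v{r}\'{\i}k. Their main result \cite[Thm.~2.4]{BEGK} says that for $\langle v\rangle>0$ and small $\lambda>0$ there is a unique eigenvalue below $\kappa_1^2$, that it is simple, and that
\begin{equation}\label{main}
E(\lambda)=\kappa_1^2-e^{2/w(\lambda)},\qquad
w(\lambda)=-\lambda\,\frac{\kappa_1^2}{\pi}\,\langle v\rangle+\Ord(\lambda^2),
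\end{equation}
with $w$ analytic. The proof follows the Birman-Schwinger scheme of Simon~\cite{Si}. The perturbation is written as a sum of seven operator products, the logarithmic singularity of the resolvent kernel is split off, the rest is controlled by Schur-Holmgren bounds, and an implicit equation is solved. Gadyl'shin~\cite{Ga} later handled general localized perturbations in the plane by following a pole of the continued resolvent. Recent work on related problems, such as \cite{EKL,BSW}, again relies on the Birman-Schwinger principle.

Our aim is to prove the theorem without any analysis of the resolvent at the threshold. We fix the mean value of the lowest transverse mode on a circle around the deformation. Once this number is fixed, the Poincar\'e inequality makes the deformation a small perturbation of a positive form. The constrained minimum $\mu(\lambda)$ of the energy at the threshold is therefore a convergent power series, and the eigenvalue is read off from it:
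$$
\frac1{w(\lambda)}=\frac{2\pi}{\mu(\lambda)}+\mathrm{const}+\Ord(e^{-c/\lambda}).
$$
The only other tools are one explicit radial function and the analyticity of an isolated simple eigenvalue.

Several ingredients have earlier sources. The change of variables is that of \cite{BGRS,BEGK}. The closest work in method is by Frank, Morozov and Vugalter~\cite{FMV}, who obtained leading-order weak-coupling asymptotics variationally for radial operators. They used a Macdonald function in the trial state, and a Dirichlet condition on a circle to get uniqueness. Separating the circular mean is a standard device in two-dimensional eigenvalue estimates \cite{BL}. The constrained minimum is a Schur complement in variational form, and $\mu$ is akin to the variational definition of the scattering length in \cite[App.~A]{LY}. What we add is a direct comparison of two constrained minima, which needs no symmetry and gives all orders at once.

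The word ``analytic'' needs a comment. We prove that $w$ is analytic for all small positive $\lambda$, and that it differs from a convergent power series by $\Ord(e^{-c/\lambda})$. The argument in \cite{BEGK} also asserts analyticity at the point $\lambda=0$. That assertion is false in general, as we show in Proposition~\ref{flat}.

The complete proof of the theorem is in Sec.~2. Sec.~3 is not needed for it. There we give the counterexample and derive the second-order results of \cite[Sec.~3]{BEGK}.

\section{The bound state in a deformed layer}

\subsection{The quadratic form}

Let $v$ be a real Lipschitz function of compact support in $\R^2$, in particular any real $v\in C_0^\infty(\R^2)$. Put $h:=1+\lambda v$ and
$$
\Omega_\lambda:=\{(x,z)\in\R^2\times\R:\ 0<z<d\,h(x)\}.
$$
Dividing all lengths by $R$ preserves $\kappa_1^2\langle v\rangle$ and adds $\ln R$ to $1/w$, which affects none of our claims about $w$. We may thus assume that $v$ is supported in the unit disc $B$.

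We write $Q:=B\times(0,d)$, $\|\cdot\|_Q$ for the norm of $H^1(Q)$, $\|\cdot\|$ for $L^2$ norms, and $\nabla'$ for the gradient in $x$. The transverse modes are $\chi_j(u):=\sqrt{2/d}\,\sin j\kappa_1u$. It suffices to work with real functions. Throughout, $\lambda>0$ is small, $0\le k\le\kappa_1$, and the positive constants $c,C$ depend only on $d$ and $v$.

The substitution $\Psi(x,z)=h^{-1/2}\psi(x,z/h)$ is unitary and identifies $H_0^1(\Omega_\lambda)$ with $H_0^1(\Omega_0)$. With $D:=u\partial_u+\frac12$ it gives
$$
\int_{\Omega_\lambda}|\nabla\Psi|^2
=\int_{\Omega_0}\Big(\Big|\nabla'\psi-\frac{\nabla'h}{h}\,D\psi\Big|^2+\frac{(\partial_u\psi)^2}{h^2}\Big).
$$
Hence the form of $-\Delta_D^{\Omega_\lambda}-\kappa_1^2+k^2$ becomes $a_k+b_\lambda$, where
\begin{align*}
a_k[\psi]&:=\|\nabla\psi\|^2+(k^2-\kappa_1^2)\|\psi\|^2,\\
b_\lambda[\psi]&:=\int_Q\Big((h^{-2}-1)(\partial_u\psi)^2
-2\,\frac{\nabla'h\cdot\nabla'\psi}{h}\,D\psi+\frac{|\nabla'h|^2}{h^2}\,(D\psi)^2\Big).
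\end{align*}
We need two facts about $b_\lambda$. First, expanding $h^{-1}$ and $h^{-2}$ we get, for the associated symmetric bilinear forms,
\begin{equation}\label{series}
b_\lambda=\sum_{n\ge1}\lambda^nb^{(n)},\qquad
|b^{(n)}(\phi,\psi)|\le C^n\|\phi\|_Q\|\psi\|_Q .
\end{equation}
Second, since $\int_0^d\chi_1D\chi_1\,du=0$, we have $b_\lambda[f\chi_1]=\langle V_\lambda f^2\rangle$ for $f=f(x)$, where
\begin{equation}\label{pot}
V_\lambda:=\kappa_1^2(h^{-2}-1)+\|D\chi_1\|^2\,\frac{|\nabla'h|^2}{h^2}
=-2\lambda\kappa_1^2v+\Ord(\lambda^2).
\end{equation}

\subsection{The constraint}

Decompose $\phi\in H_0^1(\Omega_0)$ as $\phi=f\chi_1+\phi^\perp$ with $f(x):=\int_0^d\phi(x,u)\chi_1(u)\,du$. Let $\ell(\phi)$ be the mean value of $f$ on the unit circle, and let $N:=\ker\ell$.

\begin{lemma}\label{poin}
Let $\phi\in N$. Then

\emph{(a)} $\|\phi\|_Q^2+\|\phi^\perp\|^2\le C a_0[\phi]$;

\emph{(b)} for $k>0$ there is $\tilde\phi\in N$ with $\tilde\phi=\phi$ in $Q$ and $a_k[\tilde\phi]\le(1+Ck)\,a_0[\phi]$.
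\end{lemma}
\PF The second transverse eigenvalue is $4\kappa_1^2$, so
$$
a_0[\phi]=\|\nabla'f\|^2+a_0[\phi^\perp],\qquad
a_0[\phi^\perp]\ge\tfrac34\|\nabla\phi^\perp\|^2\ge3\kappa_1^2\|\phi^\perp\|^2 .
$$
Part (a) now follows from the Poincar\'e inequality $\int_Bf^2\le C\int_B|\nabla'f|^2$ for functions of zero mean on $\partial B$.

For (b) write $f=\sum_mf_m(r)e^{im\theta}$ and note that $f_0(1)=0$. We keep $\phi^\perp$ and $f|_B$, and for $r>1$ we replace $f_m$ by $\tilde f_m:=f_m(1)\,r^{-|m|-k}$. If $n:=|m|\ge1$, then
\begin{align*}
\int_1^\infty\!\Big(|\tilde f_m'|^2+\Big(\frac{n^2}{r^2}+k^2\Big)|\tilde f_m|^2\Big)r\,dr
&=\Big(\frac{n+k}2+\frac{n^2}{2(n+k)}+\frac{k^2}{2(n+k-1)}\Big)|f_m(1)|^2\\
&\le(1+k)\,n\,|f_m(1)|^2,
\end{align*}
while
$$
n|f_m(1)|^2\le\int_1^\infty2n|f_m||f_m'|\,dr
\le\int_1^\infty\Big(|f_m'|^2+\frac{n^2}{r^2}|f_m|^2\Big)r\,dr .
$$
Summing over $m$ we obtain $a_k[\tilde\phi]\le(1+k)a_0[\phi]+k^2\big(\int_Bf^2+\|\phi^\perp\|^2\big)$, and (a) completes the proof.\QED

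By (\ref{series}) and part (a), for small $\lambda$ we have
\begin{equation}\label{pos}
a_0[\phi]+b_\lambda[\phi]\ge\tfrac12a_0[\phi]\ge0,\qquad\phi\in N .
\end{equation}

One direction remains, and we choose it $a_k$-orthogonal to $N$. For $k>0$ let $g_k:=G_k\chi_1$, where
$$
G_k(x):=\begin{cases}I_0(k|x|),&|x|\le1,\\ I_0(k)K_0(k|x|)/K_0(k),&|x|\ge1.\end{cases}
$$
Off the unit circle $\Delta G_k=k^2G_k$. Across the circle the radial derivative drops by $1/K_0(k)$, by the Wronskian identity $I_0'K_0-I_0K_0'=1/k$. Green's formula then gives $a_k(g_k,\psi)=2\pi\ell(\psi)/K_0(k)$, so that
\begin{equation}\label{orth}
a_k[g_k+\phi]=s(k)+a_k[\phi]\quad\text{for }\phi\in N,\qquad s(k):=2\pi I_0(k)/K_0(k).
\end{equation}
The power series of $I_0$ and $K_0$ \cite[9.6.12--13]{AS} yield
\begin{equation}\label{bessel}
\frac{2\pi}{s(k)}=\eta-\ln k+\Ord(k^2),\qquad\|g_k-g_0\|_Q=\Ord(k^2).
\end{equation}
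Here $\eta:=\ln2-\gamma$, with $\gamma$ the Euler constant, and $g_0:=\chi_1$ is regarded as a function on $Q$.

\subsection{The eigenvalue equation}

We compare the constrained minimum at the energy $\kappa_1^2-k^2$ with its counterpart at the threshold:
$$
S(\lambda,k):=\inf_{\phi\in N}\,(a_k+b_\lambda)[g_k+\phi],\qquad
\mu(\lambda):=\inf_{\phi\in N}\big(a_0[\phi]+b_\lambda[g_0+\phi]\big).
$$

\begin{lemma}\label{compare}
For small $\lambda$ the function $\mu$ is the sum of a convergent power series, and $\mu(\lambda)=-2\lambda\kappa_1^2\langle v\rangle+\Ord(\lambda^2)$. Uniformly in $0<k\le\kappa_1$,
\begin{equation}\label{S}
S(\lambda,k)=s(k)+\mu(\lambda)+\langle V_\lambda(G_k^2-1)\rangle+\Ord(\lambda^2k)
=s(k)+\mu(\lambda)+\Ord(\lambda k).
\end{equation}
\end{lemma}
\PF For $k\ge0$ put $\Phi_k(\phi):=a_k[\phi]+b_\lambda[\phi]+2b_\lambda(g_k,\phi)$. By (\ref{pot}) and (\ref{orth}),
$$
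\mu(\lambda)=\langle V_\lambda\rangle+\inf_N\Phi_0,\qquad
S(\lambda,k)=s(k)+\langle V_\lambda G_k^2\rangle+\inf_N\Phi_k .
$$
Let $X$ be the Hilbert space completion of $(N,a_0)$. By (\ref{series}) and Lemma~\ref{poin}(a) we can write $\Phi_0(\phi)=(\phi,(1+A_\lambda)\phi)_X+2(y_\lambda,\phi)_X$. The symmetric operator $A_\lambda$ and the vector $y_\lambda$ are norm convergent power series without constant term. Completing the square,
\begin{equation}\label{mu}
\mu(\lambda)=\langle V_\lambda\rangle-(y_\lambda,(1+A_\lambda)^{-1}y_\lambda)_X ,
\end{equation}
which proves the claims about $\mu$.

Next, $\Phi_k(0)=0$, and $\Phi_k(\phi)\ge\frac12a_0[\phi]-C\lambda\,a_0[\phi]^{1/2}$ by (\ref{pos}) and Lemma~\ref{poin}(a). So only functions with $a_0[\phi]\le C\lambda^2$ matter in either infimum. For these, $b_\lambda(g_k-g_0,\phi)=\Ord(\lambda^2k^2)$ by (\ref{bessel}). Using $a_0\le a_k$ and Lemma~\ref{poin}(b), respectively, we get
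$$
\Phi_0(\phi)\le\Phi_k(\phi)+C\lambda^2k^2,\qquad
\Phi_k(\tilde\phi)\le\Phi_0(\phi)+C\lambda^2k .
$$
Thus the two infima differ by $\Ord(\lambda^2k)$. Finally, $\langle V_\lambda(G_k^2-1)\rangle=\Ord(\lambda k^2)$.\QED

\begin{prop}\label{crit}
Let $\lambda>0$ be small. If $\mu(\lambda)\ge0$, then $-\Delta_D^{\Omega_\lambda}$ has no spectrum below $\kappa_1^2$. If $\mu(\lambda)<0$, the spectrum below $\kappa_1^2$ consists of one simple eigenvalue $\kappa_1^2-k^2$, and
\begin{equation}\label{lnk}
\ln k=\frac{2\pi}{\mu(\lambda)}+\eta+\Ord(e^{-c/\lambda}).
\end{equation}
\end{prop}
\PF The form $a_0+b_\lambda$ is negative on every nonzero vector of the spectral subspace belonging to $(-\infty,\kappa_1^2)$. By (\ref{pos}), $\ell$ is injective on that subspace, whose dimension is therefore at most one. If $\mu(\lambda)<0$, then $S(\lambda,k)<0$ for small $k$ by (\ref{S}), because $s(0+)=0$. In that case the dimension is one.

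Suppose now that $\kappa_1^2-k^2$, with $0<k\le\kappa_1$, is an eigenvalue. The form $a_k+b_\lambda$ is then non-negative and vanishes on the eigenfunction. Since $\ell$ does not vanish on the eigenfunction, a multiple of it lies in $g_k+N$. Hence $S(\lambda,k)=0$, that is,
\begin{equation}\label{eq}
s(k)+\mu(\lambda)=\Ord(\lambda k).
\end{equation}
As $s(k)\ge ck$, this gives $\mu(\lambda)=-s(k)(1+\Ord(\lambda))<0$. In particular $s(k)=\Ord(\lambda)$, so $k=\Ord(e^{-c/\lambda})$ by (\ref{bessel}). Dividing (\ref{eq}) by $s(k)\mu(\lambda)$ we find $1/s(k)+1/\mu(\lambda)=\Ord(k\ln^2k)$, and (\ref{bessel}) turns this into (\ref{lnk}).\QED

We are now able to state and prove the theorem of \cite{BEGK}.

\begin{thm}\label{thm}
Let $v$ be a compactly supported Lipschitz function with $\langle v\rangle>0$. There is $\lambda_0>0$ such that for $0<\lambda<\lambda_0$ the spectrum of $-\Delta_D^{\Omega_\lambda}$ in $[0,\kappa_1^2)$ consists of a single simple eigenvalue $E(\lambda)=\kappa_1^2-e^{2/w(\lambda)}$. The function $w$ is analytic on $(0,\lambda_0)$, and
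$$
w(\lambda)=-\lambda\,\frac{\kappa_1^2}{\pi}\,\langle v\rangle+\Ord(\lambda^2).
$$
Moreover, $w(\lambda)=W(\lambda)+\Ord(e^{-c/\lambda})$, where $W$ is analytic in a neighbourhood of zero.
\end{thm}
\PF By Lemma~\ref{compare}, $\mu(\lambda)<0$ for small $\lambda>0$, so Proposition~\ref{crit} applies. With $w:=1/\ln k$, formula (\ref{lnk}) gives
\begin{equation}\label{W}
w(\lambda)=W(\lambda)+\Ord(e^{-c/\lambda}),\qquad W:=\frac{\mu}{2\pi+\eta\mu},
\end{equation}
and the expansion of $w$ follows from that of $\mu$.

For the analyticity of $w$ we use the Rellich-Kato theorem \cite[Secs.~VII.1.3, VII.4.2--3]{Ka}. It says that in a holomorphic family of closed sectorial forms with a common domain, an isolated simple eigenvalue continues locally to a holomorphic branch of eigenvalues. By (\ref{series}), $a_0+b_\lambda$ extends to such a family on $H_0^1(\Omega_0)$ for small complex $\lambda$. Near any point of $(0,\lambda_0)$ the branch coincides with $E(\lambda)-\kappa_1^2$, by uniqueness. Hence $E$ is analytic, and so is $w=2/\ln(\kappa_1^2-E)$.\QED

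\section{Finer properties of the eigenvalue}

\subsection{The point $\lambda=0$}

The remainder in (\ref{W}) cannot be dropped. The function $k=e^{1/w}$ has an essential singularity at $w=0$, and the bounds for real $w<0$ at the end of the proof of \cite[Lemma~2.3]{BEGK} do not give a continuation to that point.

\begin{prop}\label{flat}
Let $v$ be radial, with $\langle v\rangle>0$ and $\langle|x|^2v\rangle\ne0$; any nonzero radial $v\ge0$ will do. Then $w$ has no analytic continuation to a neighbourhood of $\lambda=0$.
\end{prop}
\PF The functionals $\Phi_k$ are convex on $N$ and invariant under rotations. By averaging, their infima can be taken over functions radial in $x$. For such $\phi$ the first mode of $\tilde\phi$ vanishes outside $B$, so Lemma~\ref{poin}(b) holds with the factor $1+Ck^2$. The first remainder in (\ref{S}) thus improves to $\Ord(\lambda^2k^2)$.

Now take $k=e^{1/w(\lambda)}$, so that $S(\lambda,k)=0$. On $B$ we have $G_k^2-1=\frac12k^2|x|^2+\Ord(k^4)$, and (\ref{bessel}) gives $s(k)=2\pi w/(\eta w-1)+\Ord(\lambda^2k^2)$. Together with (\ref{pot}) this yields
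$$
\mu(\lambda)+\frac{2\pi w(\lambda)}{\eta w(\lambda)-1}
=\lambda k^2\big(\kappa_1^2\langle|x|^2v\rangle+\Ord(\lambda)\big).
$$
The right side is nonzero for small $\lambda>0$ and decays faster than every power of $\lambda$. So the left side is not analytic at zero, and since $\mu$ is, $w$ is not.\QED

\subsection{The second-order term}

By (\ref{mu}) and (\ref{W}), every coefficient in the expansion of $w$ comes from a Neumann series. Let us compute the coefficient $\mu_2$ of $\lambda^2$ in $\mu$. It equals $b^{(2)}[\chi_1]+\inf_N\big(a_0[\phi]+2b^{(1)}(\chi_1,\phi)\big)$. We expand
$$
\phi=f\chi_1+\sum_{j\ge2}\phi_j\chi_j,\qquad
D\chi_1=\sum_{j\ge2}c_j\chi_j,\qquad c_j=(-1)^j\frac{2j}{j^2-1},
$$
and put $\delta_j:=(j^2-1)\kappa_1^2$. The modes decouple:
$$
\mu_2=3\kappa_1^2\|v\|^2+\inf_f\big(\|\nabla'f\|^2-4\kappa_1^2\langle vf\rangle\big)
+\sum_{j\ge2}\inf_{\phi_j}\big(\|\nabla'(\phi_j-c_jv)\|^2+\delta_j\|\phi_j\|^2\big),
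$$
where $f$ has zero mean on the unit circle.

In terms of the unitary Fourier transform $\hat v$, the $j$-th infimum is
$$
\int\frac{c_j^2\delta_j\,|p|^2}{|p|^2+\delta_j}\,|\hat v|^2dp
=4\kappa_1^2\int\Big(\frac{|p|^2-\kappa_1^2}{|p|^2+\delta_j}+\frac1{j^2-1}\Big)|\hat v|^2dp .
$$
Since $\sum_{j\ge2}(j^2-1)^{-1}=\frac34$, these terms add up to $4\kappa_1^2T+3\kappa_1^2\|v\|^2$, where
$$
T:=\sum_{j\ge2}\int\frac{|p|^2-\kappa_1^2}{|p|^2+\delta_j}\,|\hat v(p)|^2dp .
$$

For the first mode, let $\nu$ be the uniform probability measure on $\partial B$. The constraint allows us to replace $v$ by $\rho:=v-\langle v\rangle\nu$, which has zero mass. The minimizer is then $f=-\pi^{-1}\kappa_1^2\ln|\cdot|*\rho$. It satisfies the constraint because $\ln|\cdot|*\nu=0$ on $\overline B$, and its cut-offs converge in $X$ because it is $\Ord(|x|^{-1})$. The minimum equals $2\pi^{-1}\kappa_1^4J$, with $J:=\iint v(x)\ln|x-y|\,v(y)\,dx\,dy$.

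Inserting $\mu_2$ into (\ref{W}) we get $-w=m_1\lambda+m_2\lambda^2+\Ord(\lambda^3)$, where $m_1=\kappa_1^2\langle v\rangle/\pi$ and
\begin{equation}\label{m2}
m_2=-\frac{\kappa_1^2}{\pi}\Big(3\|v\|^2+2T+\frac{\kappa_1^2}{\pi}\big(J-\eta\langle v\rangle^2\big)\Big).
\end{equation}
The scaling of Sec.~2.1 adds $m_1^2\ln R$ to both sides, so (\ref{m2}) holds for any support. This is the formula found in \cite[Sec.~3.2]{BEGK}.

The same argument applies to strips. Take $B=(-1,1)$ and $\ell(\phi)=\frac12(f(1)+f(-1))$. Let $G_k=\cosh kx$ in $B$, continued by a multiple of $e^{-k|x|}$, so that $s(k)=2ke^k\cosh k$. In Lemma~\ref{poin}(b) continue $f$ by $f(\pm1)e^{-k(|x|-1)}$, which costs $k(f(1)^2+f(-1)^2)\le Cka_0[\phi]$. Lemma~\ref{compare} and the criterion $\mu<0$ follow as before, and $S=0$ now gives $2k+2k^2=-\mu+\Ord(\lambda^3)$. With $\nu$ the uniform measure on $\{\pm1\}$ we have $|\cdot|*\nu=1$ on $\overline B$. The first-mode infimum is therefore $2\kappa_1^4(J-\langle v\rangle^2)$, where now $J:=\iint v(x)|x-y|v(y)\,dx\,dy$. Consequently
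\begin{equation}\label{m2strip}
k=\lambda\kappa_1^2\langle v\rangle+m_2\lambda^2+\Ord(\lambda^3),\qquad
m_2=-\kappa_1^2\big(3\|v\|^2+2T+\kappa_1^2J\big).
\end{equation}

\subsection{Deformations of zero mean}

Let $n=2$ for the strip and $n=3$ for the layer.

\begin{prop}
Let $\langle v\rangle=0$. For small $\lambda>0$ there is a bound state below $\kappa_1^2$ if $m_2>0$, and none if $m_2<0$. Moreover,
$$
\frac32\|v\|^2\le-\frac{\pi^{n-2}}{\kappa_1^2}\,m_2+2\kappa_1^2\|\nabla'(\Delta')^{-1}v\|^2
\le3\|v\|^2+\frac3{2\kappa_1^2}\|\nabla'v\|^2 .
$$
\end{prop}
\PF Here $\mu=-2\pi^{n-2}m_2\lambda^2+\Ord(\lambda^3)$, so the first claim follows from the criterion $\mu<0$. Also $J=-2\pi^{n-2}\|\nabla'(\Delta')^{-1}v\|^2$, so by (\ref{m2}) and (\ref{m2strip}) the middle expression is $3\|v\|^2+2T$. The $j$-th fraction in $T$ lies between $-\kappa_1^2/\delta_j$ and $|p|^2/\delta_j$. Hence $-\frac34\|v\|^2\le T\le\frac34\kappa_1^{-2}\|\nabla'v\|^2$.\QED

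For smooth $v(x)=V(x/\sigma)$, the inequality $\|\nabla'v\|^2\le\|v\|\|\Delta'v\|$ turns these bounds into those of \cite[Thm.~3.3]{BEGK}, with a slightly better constant.

\end{document}
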